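\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{Confined extensions and the failure of Sinai's theorem for naive entropy over every non-amenable group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every countable non-amenable group has a free mixing action of infinite naive entropy which is disjoint from all Bernoulli shifts. Thus Sinai's factor theorem for naive entropy characterizes amenability. We deduce this from the existence, over any non-atomic base, of an extension which lifts disjointness and has positive relative naive entropy. The same result determines the non-amenable groups for which disjointness from weak mixing implies distality.
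\end{abstract}

\section*{Introduction}

Throughout, $G$ is a countably infinite group, and an \emph{action} is a measure-preserving action of $G$ on a standard Borel probability space. For a finite partition $\cq$ and a finite $F\subset G$ put $\cq^F=\bigvee_{g\in F}g\cq$. The \emph{naive entropy} of the action is
$$\sup_{\cq}\ \inf_{F\neq\emptyset}\ \frac{H(\cq^F)}{\#F}.$$

For amenable $G$ this is the Kolmogorov--Sinai entropy (see \cite{DFR}). A free ergodic action for which it is positive then has a non-trivial Bernoulli factor, by the Ornstein--Weiss version of Sinai's theorem \cite{OW}. For non-amenable $G$, Bowen observed that naive entropy takes only the values $0$ and $\infty$ (see \cite{Bo}, \cite{Bu}), and it is infinite whenever there is a non-trivial Bernoulli factor. The converse would be a Sinai theorem for naive entropy. As far as we know, the question whether it holds goes back to Bowen (see the survey \cite{Bo}), and it has not been answered in the literature for any non-amenable group. The closest result is that of Seward \cite{Se}, who obtains a Bernoulli factor of a free ergodic action from the stronger hypothesis of positive Rokhlin entropy.

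We approach the question through the lifting of disjointness. Recall that two actions are \emph{disjoint} \cite{Fu} if their only joining is the product measure. Glasner and Weiss \cite{GW} used skew products to construct non-distal $\Z$-actions in the class ${\rm WM}^\perp$ of ergodic actions disjoint from all weakly mixing ones. Lifting disjointness by Rokhlin cocycles was then studied in \cite{LP} and \cite{DL}. Benzoni \cite{Be} introduced \emph{confined} extensions, which are disjoint from everything that their base is disjoint from, and showed that for $G=\Z$ they do not increase entropy. Non-amenable groups behave quite differently (see Theorem~\ref{main} below):

{\em If $G$ is non-amenable, then every action of $G$ on a non-atomic space has a free, relatively mixing, confined extension of positive relative naive entropy.}

Taking a trivial action as the base, we answer the above question negatively for every non-amenable group. In fact the Bernoulli shifts can be replaced by any prescribed action:

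{\em If $G$ is non-amenable and $Z$ is any action of $G$, then some free mixing action of infinite naive entropy is disjoint from $Z$.}

Taking a compact base instead, we find that a non-amenable group has non-distal actions in ${\rm WM}^\perp$ exactly when its Bohr compactification is infinite. This applies to Kazhdan groups such as ${\rm SL}_3(\Z)$.

The extension is a tower of random linear codes. We require the patterns seen at many distant sites to form a word of a code of low rate, translated by a vector read from the base. Each site is subject to a great many such requirements, but non-amenability lets us place them in a tree-like way, so that plenty of solutions remain. Placing them needs auxiliary randomness, which would itself be a Bernoulli factor. We therefore constrain it in the same way at the next stage, and so on indefinitely.

The local constraints are those of Tanner and expander codes \cite{Ta}, \cite{SS}, and counting cycles by the spectral radius is a standard device in percolation \cite{BS}. For a different use of expansion in linear algebra over an arbitrary non-amenable group, see \cite{Ba}.

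\section{Confined extensions and disjointness}

Our extensions of an action on $(\Omega,m)$ will have the form
$$X=\Big(\Omega\times Y,\ \nu=\int\delta_\omega\ot\nu_\omega\,dm(\omega)\Big),$$
where $G$ acts continuously on a compact metric space $Y$ and $\nu_{g\omega}=g\nu_\omega$.

\begin{Def}[\cite{Be}]
The extension is \emph{confined} if, for every action on a space $(Z,\zeta)$, the only joining of $\nu$ and $\zeta$ which projects to $m\ot\zeta$ is $\nu\ot\zeta$.
\end{Def}

Clearly $X$ is then disjoint from every action which is disjoint from $\Omega$. We call the extension \emph{relatively mixing} if, for all $f,f'\in C(Y)$, the covariance of $f$ and $f'\circ g^{-1}$ under $\nu_\omega$ tends to $0$ in $L^\infty(m)$ as $g\to\infty$. This implies relative weak mixing.

Confined extensions of trivial $\Z$-actions were studied in \cite{GLR}. We need only the following simple fact about them.

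\begin{Lemma}\label{identity}
Assume that $G$ acts trivially on $\Omega$ and that $X$ is confined. Then for every action on $(Z,\zeta)$, the action on $(Y,\nu_\omega)$ is disjoint from it for a.e.\ $\omega$.
\end{Lemma}

\begin{proof}
Take a compact metric model of $Z$. The pairs $(\omega,\lambda)$ such that $\lambda$ is a non-product joining of $\nu_\omega$ and $\zeta$ form a Borel set. By the Jankov--von Neumann theorem \cite[18.1]{Kec} we can choose joinings $\lambda_\omega$ measurably, so that $\lambda_\omega$ is non-product whenever this is possible. The joining $\int\delta_\omega\ot\lambda_\omega\,dm$ projects to $m\ot\zeta$. Hence it is $\nu\ot\zeta$, and $\lambda_\omega=\nu_\omega\ot\zeta$ a.e.
\end{proof}

\section{Linear equations over a forest of blocks}\label{linear}

This section is deterministic. Fix a left-invariant integer-valued metric $d$ on $G$ with finite balls $B(g,r)$. Write $B_r=B(e,r)$ and $b(r)=\#B_r$. The group acts on functions by $(gx)(h)=x(g^{-1}h)$, and the \emph{pattern of radius $w$} of $x$ at $p$ is $(x(pu))_{u\in B_w}$.

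Put $A_0=\F_2$. For each \emph{stage} $k\geq1$ we assume given:
\begin{itemize}
\item radii $w_{0,k}\leq\dots\leq w_{k-1,k}=:w_k$ with $w_{0,k}\geq\max(k,w_{k-1})$, where $w_0=0$;
\item a space $A_k=\F_2^{d_k}$, an integer $D_k\geq 2$ and a map $s_k:A_k\times\{1,\dots,D_k\}\to B_{r_k}$;
\item a linear code $C_k\subset\F_2^{D_k}$ such that every non-zero word of $C_k^\perp$ has weight at least $L_k:=9b(w_k)$.
\end{itemize}
Set $Q_k=\prod_{i<k}A_i^{B_{w_{i,k}}}$. Starting from $M_0=\delta_0=1$, define
\begin{gather*}
R_k=w_k+20\,\delta_{k-1}M_{k-1}b(w_k),\qquad M_k=4+M_{k-1}(1+4b(w_k)),\\
\delta_k=\max(\delta_{k-1},r_k+w_k).
\end{gather*}
Notice that $L_k$, $R_k$ and $Q_k$ do not depend on $D_k$, $A_k$ or $s_k$.

Fix $0\leq i<J$. For $i<k\leq J$ and $g\in G$ there is one \emph{$k$-block} with \emph{root} $g$. It carries a \emph{label} $\theta\in A_k$ and an \emph{offset} $t=(t_a)\in Q_k^{D_k}$. It has $D_k$ \emph{tips}, the $a$-th being located at $gs_k(\theta,a)$. Distances between tips refer to their locations, which may coincide.

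\begin{Def}
A \emph{$k$-chain} of length $n\geq1$ is a sequence of $n$ distinct $k$-blocks, each with a chosen entry tip and a different exit tip, such that each exit lies within $8R_k$ of the next entry. It is \emph{closed} if, in addition, the last exit lies within $8R_k$ of the first entry.

Distinct points $u,v\in G$ are \emph{$k$-linked} if some $k$-block has two different tips lying within $R_k$ of $u$ and $v$ respectively.

A \emph{scheme} is a choice of labels and offsets for the stages $i<k\leq J$, together with a set of \emph{retained} blocks which contains no closed chain. A set $U\subset G$ is \emph{unlinked} if no two of its points are $k$-linked for any of these stages.
\end{Def}

\begin{Lemma}\label{isolated}
Let $E$ be a finite set of tips belonging to $n$ retained $k$-blocks. Then all but at most $2n$ of them are \emph{isolated}, that is, at distance greater than $2R_k$ from every other tip of $E$.
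\end{Lemma}

\begin{proof}
Choose a maximal $E_0\subset E$ with mutual distances greater than $4R_k$. Assign each tip of $E$ to a member of $E_0$ within distance $4R_k$. Form the bipartite multigraph whose vertices are the $n$ blocks and the members of $E_0$, with one edge for each tip of $E$, joining its block to the member assigned to it.

A cycle in this graph, including a double edge, would give a closed chain. So the graph is a forest, and $\#(E\setminus E_0)\leq n$. Each tip of $E\setminus E_0$ lies within $2R_k$ of at most one member of $E_0$, and all the other members of $E_0$ are isolated.
\end{proof}

A scheme imposes affine equations on $x\in A_i^G$, which we define by induction on the stage. Let $S^{<k}$ be the set of solutions of the equations of stages less than $k$, so that $S^{<i+1}=A_i^G$. We will see in Proposition~\ref{key} that it is non-empty. Let $\Delta_{i,k}(p)$ be the affine space of patterns of radius $w_{i,k}$ at $p$ of members of $S^{<k}$. Write $x(p;j)$ for the $j$-th binary coordinate of the pattern of $x$ at $p$.

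For every affine space $\Delta$ of patterns, fix once and for all a set $I(\Delta)$ of coordinates such that $\Delta$ projects bijectively onto $\F_2^{I(\Delta)}$. Consider a retained $k$-block with tips at $p_a$ and offset $t$. For each coordinate $j$ let
$$T_j=\{a:\ j\in I(\Delta_{i,k}(p_a))\}.$$
The equations of this block are
\begin{equation}\label{eqn}
\sum_a c_a\big(x(p_a;j)+t_a(i,j)\big)=0\qquad\text{for all $j$ and all $c\in C_k^\perp$ supported in $T_j$},
\end{equation}
where $t_a(i,j)$ is the $j$-th coordinate of the $i$-th component of $t_a\in Q_k$. Equivalently, each vector $(x(p_a;j)+t_a(i,j))_{a\in T_j}$ is the restriction of a word of $C_k$. We put $S=S^{<J+1}$.

A \emph{combination} is a choice of one word $c$ as in (\ref{eqn}) for each retained block and each $j$, with only finitely many non-zero. Adding the corresponding equations gives an affine equation, and every finite sum of equations arises in this way. We speak of its \emph{linear part}, and of the set of sites on which that is supported.

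A tip is \emph{active} if one of the words chosen for its block is non-zero at it, and a block is active if it has an active tip. We will use three observations.
\begin{itemize}
\item[(A)] An active $k$-block has at least $L_k\geq9$ active tips.
\item[(B)] The contribution of an active tip of stage $k$ at $p$ to the linear part is a non-empty sum of distinct coordinates from $I(\Delta_{i,k}(p))$. It is therefore not constant on $S^{<k}$.
\item[(C)] The equations of a block of stage at most $k$ involve only sites within $\delta_k$ of its root.
\end{itemize}

\begin{Prop}\label{key}
Let $i<k\leq J$, let $U$ be unlinked and let $V$ be finite. Suppose that a combination of stages at most $k$ has linear part supported in $U\cup V$. Then it has at most $4\#V$ active tips of stage $k$, and at most $M_k\#V$ active tips in all. Moreover $S^{<k+1}\neq\emptyset$.
\end{Prop}

\begin{proof}
We use induction on $k$. Let $E$ be the set of active tips of stage $k$, and let $n$ be the number of active $k$-blocks. By (A), $n\leq\#E/5$.

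The \emph{lower} part of the combination, consisting of the stages less than $k$, has linear part supported in $U\cup V\cup\bigcup_{p\in E}B(p,w_k)$. By induction it has at most
\begin{equation}\label{lower}
M_{k-1}\big(\#V+b(w_k)\#E\big)
\end{equation}
active tips. (For $k=i+1$ it is empty.)

By Lemma~\ref{isolated}, at most $2n$ members of $E$ are not isolated. The balls $B(p,R_k)$ around the isolated ones are disjoint, so at most $\#V$ of them meet $V$. At most $n$ of them meet $U$, because two such balls from the same block would contain two $k$-linked points of $U$.

Let $p$ be one of the remaining isolated tips, so that $B(p,R_k)$ misses $U\cup V$. Write $\delta=\delta_{k-1}$ and $N=10M_{k-1}b(w_k)$, so that $R_k=w_k+2\delta N$. We claim that each of the $N$ disjoint annuli
$$\{g:\ \rho-\delta<d(p,g)\leq\rho+\delta\},\qquad\rho=w_k+\delta,\ w_k+3\delta,\ \dots,\ R_k-\delta,$$
contains the root of an active lower block.

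Suppose that one does not. By (C), every active lower block then involves either only sites in $B(p,\rho)$ or only sites outside it. The other tips of $E$ involve no site of this ball, and the whole linear part vanishes on it. So the contribution of $p$ equals the linear part of the combination formed by the lower blocks of the first kind. That is constant on $S^{<k}$, contradicting (B).

The claim and (\ref{lower}) show that there are at most $(\#V+\#E)/10$ remaining tips. Altogether
$$\#E\leq3n+\#V+\frac{\#V+\#E}{10}\leq\frac{7}{10}\#E+\frac{11}{10}\#V,$$
so $\#E\leq4\#V$. Adding (\ref{lower}) gives the bound $M_k\#V$.

Finally take $U=V=\emptyset$. A combination with zero linear part has no active tips, so it is the equation $0=0$. Hence every finite subsystem is consistent, and $S^{<k+1}\neq\emptyset$ by compactness.
\end{proof}

\begin{Cor}\label{projections}
Every scheme has the following properties, where $i<k\leq J$.
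\begin{itemize}
\item[\rm(a)] If $U$ is finite and unlinked, then $S$ projects onto $A_i^U$.
\item[\rm(b)] $\Delta_{i,k}(p)$ is determined by the labels, offsets and retention of the blocks of stages $i+1,\dots,k-1$ rooted in $B(p,\rho)$, read relative to $p$. The radius $\rho$ and the rule depend only on $w_{i,k}$ and the parameters of the stages less than $k$.
\item[\rm(c)] If $d(e,p)$ exceeds a constant depending only on the parameters of the stages at most $k$, then the pairs of patterns of radius $w_{i,k}$ at $e$ and $p$ of members of $S$ form exactly $\Delta_{i,k}(e)\times\Delta_{i,k}(p)$.
\end{itemize}
\end{Cor}

\begin{proof}
By duality, the projection of a solution set to a finite set $V$ is cut out by the combinations whose linear part is supported in $V$. So (a) follows from Proposition~\ref{key} with $V=\emptyset$.

Next, a combination of stages less than $k$ with linear part supported in $V$ has at most $M_{k-1}\#V$ active blocks. Hence one of the first $M_{k-1}\#V+1$ annuli of width $2\delta_{k-1}$ around $V$ contains no active root. By (C), the blocks beyond that annulus form a combination with zero linear part, so none of them is active. Thus
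\begin{equation}\label{near}
\text{all active roots lie within $2\delta_{k-1}(M_{k-1}\#V+1)$ of $V$.}
\end{equation}
The equations of an $l$-block are determined by its label, its offset and the spaces $\Delta_{i,l}$ at its tips. So (b) follows from (\ref{near}) by induction on $k$.

For (c), let $V=B(e,w_{i,k})\cup B(p,w_{i,k})$. Since $L_l>4\#V$ for $l\geq k$, Proposition~\ref{key} and (A) show that a combination with linear part supported in $V$ has no active block of stage $l\geq k$. If $p$ is far from $e$, then by (\ref{near}) and (C) it splits into two combinations, with linear parts supported in the two balls.
\end{proof}

\section{Random blocks}\label{random}

From now on $G$ is non-amenable, it acts on a non-atomic space $(\Omega,m)$, and $0<\vep<1$ is fixed. For $\psi:G\to[0,\infty)$ let $\|\psi\|$ be the norm of convolution by $\psi$ on $\ell^2(G)$. This norm is submultiplicative, and
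$$\psi(g)\leq\|\psi\|\leq\sum_h\psi(h),\qquad\sum_{u,v\in F}\psi(u^{-1}v)\leq\|\psi\|\,\#F.$$
The next lemma is the only place in the construction where non-amenability is used.

\begin{Lemma}\label{shapes}
For every $D\geq2$ there are a finite $\F_2$-vector space $A$, with $D\leq\#A\leq D^{O(1)}$, and a map $s:A\times\{1,\dots,D\}\to G$ such that, for uniformly distributed $\theta\in A$, the function
$$\Pi(g)=\sum_{a\neq a'}\PP\big(s(\theta,a)^{-1}s(\theta,a')=g\big)$$
satisfies $\|\Pi\|\leq D^{-2}$. The implied constant depends only on $G$.
\end{Lemma}

\begin{proof}
By Kesten's theorem \cite{Kes}, the uniform distribution on some finite subset of $G$ has norm less than $1$. Adding copies of $e$, we get a list of $2^q$ elements, $q\geq1$, whose uniform distribution $\sigma$ has $\|\sigma\|<1$. Choose $n=O(\log D)$ with $\|\sigma\|^n\leq D^{-2}$ and $2^{qn}\geq D$.

Identify the words of length $n$ in this list with the field $\F$ of order $2^{qn}$, and choose distinct $\xi_1,\dots,\xi_D\in\F$. For $\theta=(\alpha,\beta)\in A:=\F^2$, let $s(\theta,a)$ be the product of the word $\alpha+\beta\xi_a$. These elements are pairwise independent with law $\sigma^{*n}$. So each of the fewer than $D^2$ terms of $\Pi$ has norm at most $D^{-4}$.
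\end{proof}

We now choose the parameters recursively. At stage $k$, the radii $w_{i,k}$ and a finite partition $\cp_k$ of $\Omega$ will be specified in Lemma~\ref{local}, in terms of the earlier stages only. They determine $L_k$, $R_k$ and $Q_k$.

For a large $D_k$ take $A_k$, $s_k$ and $\Pi_k$ from Lemma~\ref{shapes}, and let $r_k$ be large enough for the values of $s_k$. Choose the columns of a generator matrix for $C_k$ greedily, so that any $L_k-1$ of them are independent. This gives $\dim C_k\leq\lceil L_k\log_2D_k\rceil$. Put $\eta_k=b(8R_k)^2D_k^{-2}$. We take $D_k$ so large that
\begin{gather}
2\eta_k\,b(w_k)\leq\vep2^{-k},\qquad
2\eta_k\,b(r_{k-1}+8R_{k-1})^2\leq\eta_{k-1}^2\quad(\text{the latter for }k\geq2),\label{small}\\
\log\big(2\,\#A_k\,(\#C_k)^{\dim Q_k}\big)\leq4^{-k}D_k.\label{rate}
\end{gather}
This is possible because the left side of (\ref{rate}) is $O(\log D_k)$. In particular $\eta_k\leq1/4$ and $\sum_{l>k}\eta_l\leq2\eta_{k+1}$.

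Finally, write $\cp_k(\omega)$ for the atom containing $\omega$. As $m$ is non-atomic, we can choose a measurable $t_k:\Omega\to Q_k^{D_k}$ such that
\begin{equation}\label{twist}
\text{$t_k$ is uniformly distributed and independent of }\big(\cp_k(u^{-1}\omega)\big)_{u\in B_{r_k}}.
\end{equation}

Let $Y=\prod_{i\geq0}A_i^G$, with points $y=(y_i)$. For $J\geq1$ and $\omega\in\Omega$ we define a probability measure $\nu^J_\omega$ on $Y$. Only the stages $1,\dots,J$ take part. The $k$-block rooted at $g$ has label $y_k(g)$ and offset $t_k(g^{-1}\omega)$.

When discussing $k$-chains, \emph{linked} means $l$-linked for some $k<l\leq J$. Call a $k$-chain \emph{critical} if either
\begin{itemize}
\item it is closed and no two of its roots are linked, or
\item its first and last roots are linked, and no other two of its roots are.
\end{itemize}
We retain the blocks which lie on no critical chain. A closed chain is either critical or has a shortest subchain with linked extreme roots, and such a subchain is critical. So the retained blocks contain no closed chain. Hence $\omega$ and $y_{i+1},\dots,y_J$ determine a scheme for $A_i^G$.

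Let the values $y_l(g)$ for $l\geq J$ be independent and uniform. Then, for $i=J-1,\dots,0$ in turn, given all $y_l$ with $l>i$, choose $y_i$ according to Haar measure on the solution set $S$ of this scheme. This defines $\nu_\omega^J$. It is measurable in $\omega$, and $\nu^J_{g\omega}=g\nu^J_\omega$. Corollary~\ref{projections}(a) gives the basic property:
\begin{equation}\label{uniform}
\text{given $(y_l)_{l>i}$, the restriction of $y_i$ to any finite unlinked set is uniform.}
\end{equation}
In particular each $y_i(g)$ is uniform. We also need the normalized number of tips located at $e$,
$$\cov_k(y)=D_k^{-1}\,\#\{(g,a):\ gs_k(y_k(g),a)=e\}.$$

\begin{Lemma}\label{estimates}
The following hold under $\nu_\omega^J$, for every $\omega$.
\begin{itemize}
\item[\rm(a)] For $k\geq0$ there is $\tau_k$ with $\|\tau_k\|\leq2\eta_{k+1}$ such that $u$ and $v$ are $l$-linked for some $l>k$ with probability at most $\tau_k(u^{-1}v)$. So a finite set $F$ contains, on average, at most $2\eta_{k+1}\#F$ ordered pairs linked in this way.
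\item[\rm(b)] For $1\leq k\leq J$, a given $k$-block lies on a critical chain of length $n$ with probability at most $2n\eta_k^n$. So it fails to be retained with probability at most $4\eta_k$.
\item[\rm(c)] For $1\leq k\leq J$ we have $\E|\cov_k-1|\leq\gamma_k:=\sqrt{2/D_k}+\eta_k^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) If $u$ and $v$ are $l$-linked by a block with label $\theta$, then
$$u^{-1}v=h\,s_l(\theta,a)^{-1}s_l(\theta,a')\,h'$$
for some $a\neq a'$ and $h,h'\in B_{R_l}$. These data determine the root, which has label $\theta$ with probability $1/\#A_l$. So we can take $\tau_k=\sum_{l>k}1_{B_{R_l}}*\Pi_l*1_{B_{R_l}}$. Its $l$-th term has norm at most $\eta_l$.

(b) Put $K=\Pi_k*1_{B_{8R_k}}$, so that $\|K\|\leq\eta_k$. Fix the place of the given block in the chain, for which there are $n$ choices.

Describe a critical chain of the first kind by its labels, its entry and exit indices, and the $n$ elements of $B_{8R_k}$ leading from each exit to the next entry. These data determine all the roots. By (\ref{uniform}), the probability that the roots are distinct and unlinked and carry the prescribed labels is at most $(\#A_k)^{-n}$. Summing over the data for which the chain closes up gives at most $K^{*n}(e)\leq\eta_k^n$.

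For a chain of the second kind, with roots $g_1,\dots,g_n$, record the same data for the $n-2$ interior blocks. Record also the element of $B_{r_k+8R_k}$ leading from $g_1$ to the second entry, and the element of $B_{r_k}$ leading from the last entry to $g_n$. Again all the roots are determined. Links depend only on $(y_l)_{l>k}$, and the interior roots are unlinked. So (\ref{uniform}) and (a) bound the probability of these data by $(\#A_k)^{-(n-2)}\tau_k(g_1^{-1}g_n)$. By (\ref{small}), the sum over all data is at most
$$\sum_g\big(1_{B_{r_k+8R_k}}*K^{*(n-2)}*1_{B_{r_k}}\big)(g)\,\tau_k(g)\leq b(r_k+8R_k)^2\,\eta_k^{n-2}\,\|\tau_k\|\leq\eta_k^n.$$
The last assertion of (b) follows since $\eta_k\leq1/4$.

(c) We have $D_k\cov_k=\sum_{g\in B_{r_k}}N_g$, where $N_g$ is the number of tips at $e$ of the block rooted at $g$. If the labels on $B_{r_k}$ are independent and uniform, this sum has mean $D_k$ and variance at most
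$$\sum_g\E N_g^2=D_k+\Pi_k(e)\leq2D_k.$$
By (\ref{uniform}) this applies conditionally on $B_{r_k}$ being unlinked. By (a), that event fails with probability at most $2\eta_{k+1}b(r_k)$. Since always $|\cov_k-1|\leq b(r_k)$, the result follows from (\ref{small}).
\end{proof}

\section{Coding the patterns at the tips of a block}\label{coding}

Let $\pi_k(y)\in Q_k$ consist of the patterns of $y_i$ of radius $w_{i,k}$ at $e$, for $i<k$. The equations of a $k$-block control only some coordinates of $\pi_k(p^{-1}y)$ at each tip $p$. We now choose the radii so that these coordinates usually determine the rest.

\begin{Lemma}\label{local}
Using only the data of the stages less than $k$, one can choose the radii $w_{i,k}$, the partition $\cp_k$ and maps $\widetilde\Delta_{i,k}$ with the following property. For all $J\geq k$, $\omega$ and $p$, with $\nu^J_\omega$-probability at least $1-2^{1-k}$ we have, for every $i<k$,
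\begin{equation}\label{regular}
\Delta_{i,k}(p)=\widetilde\Delta_{i,k}\Big(\cp_k(p^{-1}\omega),\ \big(\text{pattern of $y_l$ of radius $w_{l,k}$ at $p$}\big)_{i<l<k}\Big).
\end{equation}
The partitions $\cp_k$ can be taken to increase and to generate the $\sigma$-algebra of $\Omega$.
\end{Lemma}

\begin{proof}
Put $w_{0,k}=\max(k,w_{k-1})$. Suppose that $w_{i,k}$ has been chosen, where $i\leq k-2$, and take $\rho$ from Corollary~\ref{projections}(b). Consider the blocks of stages $i+1,\dots,k-1$ rooted in $B(p,\rho)$. By Lemma~\ref{estimates}(b) and $\eta_l\leq1/4$, we can choose $n$ so that, with probability at least $1-2^{-k}/k$, none of them lies on a critical chain longer than $n$.

The chains of length at most $n$ through these blocks have all their roots in a ball $B(p,\rho')$. Links of stages $i+1,\dots,k-1$ within that ball are determined by the labels of those stages on a ball $B(p,\rho'')$. Both radii depend only on the earlier stages, and we may assume $\rho''\geq\rho'\geq\rho$. Set $w_{i+1,k}=\max(w_{i,k},\rho'')$.

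Having done this for each $i$, let $\cp_k(p^{-1}\omega)$ determine the offsets of all the blocks considered. We may refine $\cp_k$ further so as to satisfy the last assertion.

By Lemma~\ref{estimates}(a) and (\ref{small}), the ball $B(p,w_k)$ contains two points which are $l$-linked for some $l\geq k$ with probability at most $2^{-k}$. Suppose that this does not happen, and that none of the long critical chains above occurs. Then the retention of the blocks considered can be read from the patterns listed in (\ref{regular}), and so can $\Delta_{i,k}(p)$. This defines $\widetilde\Delta_{i,k}$ on the arguments which arise in this way. On all other arguments, and for $i=k-1$, let it be the full space of patterns.
\end{proof}

Call $p$ \emph{regular} when (\ref{regular}) holds for all $i<k$. Define $\Phi_k:\cp_k\times Q_k\to Q_k$ as follows. Given $P$ and $q=(q_i)_{i<k}$, construct $\Phi_k(P,q)=(x_i)_{i<k}$ downwards from $i=k-1$. The pattern $x_i$ is the unique member of $\Delta=\widetilde\Delta_{i,k}(P,(x_l)_{i<l<k})$ which agrees with $q_i$ on $I(\Delta)$.

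By downward induction on $i$, if $p$ is regular and each $q_i$ agrees with the pattern of $y_i$ at $p$ on $I(\Delta_{i,k}(p))$, then
\begin{equation}\label{decode}
\pi_k(p^{-1}y)=\Phi_k\big(\cp_k(p^{-1}\omega),q\big).
\end{equation}

Let $\cc_k\subset Q_k^{D_k}$ consist of the sequences $c=(c_a)$ all of whose binary coordinate sequences are words of $C_k$. Thus $\#\cc_k=(\#C_k)^{\dim Q_k}$. With $p_a=s_k(y_k(e),a)$, put
$$\err_k(\omega,y)=\min_{c\in\cc_k}\ \frac1{D_k}\,\#\Big\{a:\ \pi_k(p_a^{-1}y)\neq\Phi_k\big(\cp_k(p_a^{-1}\omega),\,c_a+t_k(\omega)_a\big)\Big\}.$$
This function, like $\cov_k$, is bounded and depends on finitely many coordinates of $y$.

For any invariant measure on a system extending $Y$ and any bounded $f$, we have
\begin{equation}\label{transport}
\E\Big[\frac1{D_k}\sum_a f\circ p_a^{-1}\Big]=\E[\cov_k\cdot f].
\end{equation}
To see this, split the $a$-th term according to the value $u$ of $p_a$ and translate by $u$.

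\begin{Prop}\label{approx}
Let $J\geq k$.
\begin{itemize}
\item[\rm(a)] $\int\!\!\int\err_k\,d\nu^J_\omega\,dm(\omega)\leq4\eta_k+2^{1-k}+\gamma_k$.
\item[\rm(b)] Let $\lambda_{k,\omega}$ be the law of $\Phi_k(\cp_k(\omega),q)$ for uniform $q\in Q_k$. For $p$ outside a finite set depending only on $k$, the law of $(\pi_k(y),\pi_k(p^{-1}y))$ under $\nu^J_\omega$ is within $2^{2-k}$ in total variation of $\lambda_{k,\omega}\ot\lambda_{k,p^{-1}\omega}$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) Suppose that the $k$-block rooted at $e$ is retained. By (\ref{eqn}) there is $c\in\cc_k$ such that, for every $a$ and $i<k$, the $i$-th component of $c_a+t_k(\omega)_a$ agrees with the pattern of $y_i$ at $p_a$ on $I(\Delta_{i,k}(p_a))$. By (\ref{decode}), $\err_k$ is then at most the proportion of irregular tips. By (\ref{transport}) and Lemmas~\ref{estimates}(c) and~\ref{local}, the mean of this proportion is at most $2^{1-k}+\gamma_k$. Now use Lemma~\ref{estimates}(b).

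(b) For $u\in\{e,p\}$, let $q_i(u)$ agree with the pattern of $y_i$ at $u$ on $I(\Delta_{i,k}(u))$, and fill its other coordinates with fresh independent uniform bits. By Corollary~\ref{projections}(c), if $p$ is far from $e$, the pair $(q_i(e),q_i(p))$ is uniform given $(y_l)_{l>i}$ and the fresh bits with indices $l>i$. So $(q(e),q(p))$ is uniform on $Q_k\times Q_k$. When both $e$ and $p$ are regular, (\ref{decode}) applies at both.
\end{proof}

\section{Lifting disjointness with positive naive entropy}

It remains to let $J\to\infty$, which removes the last independent field from the construction.

\begin{Th}\label{main}
Let $G$ be a countable non-amenable group acting on a non-atomic standard Borel probability space $(\Omega,m)$, and let $0<\vep<1$. Then there are an extension $X=(\Omega\times Y,\nu)$ and a two-set partition $\cq$ of $Y$ such that:
\begin{itemize}
\item[\rm(i)] $H_{\nu_\omega}(\cq^F)\geq(1-\vep)\,\#F\log2$ for a.e.\ $\omega$ and every finite $F\subset G$;
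\item[\rm(ii)] for a.e.\ $\omega$, $\nu_\omega$-almost every point of $Y$ has trivial stabilizer;
\item[\rm(iii)] the extension is relatively mixing;
\item[\rm(iv)] the extension is confined.
\end{itemize}
\end{Th}

\begin{proof}
Let $(\nu_\omega)$ be a subsequential limit of $(\nu^J_\omega)$ in the weak$^*$ topology of the dual of $L^1(\Omega;C(Y))$. It is an equivariant family of probability measures.

Each finite-dimensional marginal converges weakly in $L^2(m)$ as a function of $\omega$. By Mazur's lemma, a closed convex condition on such a marginal, which may depend on $\omega$, therefore holds a.e.\ in the limit if it holds for all large $J$. In particular Proposition~\ref{approx}(b) holds for $\nu_\omega$. The integrals in Lemma~\ref{estimates}(c) and Proposition~\ref{approx}(a) also converge along the subsequence. Hence
\begin{equation}\label{limit}
\E_\nu|\cov_k-1|\to0,\qquad\E_\nu\,\err_k\to0\qquad\text{as }k\to\infty.
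\end{equation}

(i) Let $\cq$ be the partition according to $y_0(e)$. Under $\nu_\omega^J$, let $U$ be the set of points of $F$ which are not linked, at any stage, to another point of $F$. It is determined by $(y_l)_{l\geq1}$. By Lemma~\ref{estimates}(a) and (\ref{small}), $\E\#U\geq(1-\vep)\#F$. By (\ref{uniform}),
$$H(y_0|_F)\geq H\big(y_0|_F\,\big|\,(y_l)_{l\geq1}\big)\geq\E\#U\cdot\log2.$$
Entropy is concave and continuous, so the bound passes to the limit.

(ii) For $g\neq e$, (\ref{uniform}) and Lemma~\ref{estimates}(a) give
$$\nu^J_\omega\big(y_k(g)=y_k(e)\big)\leq1/\#A_k+2\eta_{k+1}.$$
This passes to the limit, and the right side tends to $0$ as $k\to\infty$.

(iii) A function of finitely many coordinates of $y$ is a function of $\pi_k(y)$ for all large $k$. Such functions are dense in $C(Y)$, so (iii) follows from Proposition~\ref{approx}(b).

(iv) Take a joining of $\nu$ with an action on $(Z,\zeta)$, under which $\omega$ and $z$ are independent. Let $h$ be a real function on $Z$ with $|h|\leq1$. Let $f$ be a real function on $\Omega\times Y$ with $|f|\leq1$, which depends only on some $\cp_{k_0}(\omega)$ and on finitely many coordinates of $y$. It suffices to prove that $\E[fh]=\E f\,\E h$.

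For all large $k$ we can write $f=F_k(\cp_k(\omega),\pi_k(y))$ with $|F_k|\leq1$. For $P\in\cp_k$ and $q\in Q_k$ put
$$\Psi_k(P,q)=F_k(P,\Phi_k(P,q)),\qquad\overline\Psi_k(P)=\frac1{\#Q_k}\sum_{q\in Q_k}\Psi_k(P,q),$$
and let $f_k(\omega)=\overline\Psi_k(\cp_k(\omega))$. For $\theta\in A_k$ and $c\in\cc_k$, abbreviate $u_a=s_k(\theta,a)$ and $P_a=\cp_k(u_a^{-1}\omega)$, and define
$$\Xi_{\theta,c}(\omega,z)=\frac1{D_k}\sum_a\Big(\Psi_k\big(P_a,\,c_a+t_k(\omega)_a\big)-\overline\Psi_k(P_a)\Big)\,h(u_a^{-1}z).$$
Apply (\ref{transport}) to $(f-f_k)h$. In the resulting average over the tips, take $\theta=y_k(e)$ and the $c$ which attains the minimum in $\err_k$. This gives
\begin{equation}\label{three}
\big|\E[(f-f_k)h]\big|\leq2\,\E|\cov_k-1|+2\,\E\,\err_k+\E\max_{\theta,c}|\Xi_{\theta,c}|.
\end{equation}

The last term involves only $(\omega,z)$, whose law is $m\ot\zeta$. Condition on $z$ and on $(\cp_k(u^{-1}\omega))_{u\in B_{r_k}}$. By (\ref{twist}), the $t_k(\omega)_a$ are still independent and uniform in $Q_k$. So each $\Xi_{\theta,c}$ is an average of $D_k$ independent variables of mean zero, bounded by $2$. Hoeffding's bound for the expected maximum and (\ref{rate}) give
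$$\E\max_{\theta,c}|\Xi_{\theta,c}|\leq2\sqrt{\frac{2\log(2\,\#A_k\,\#\cc_k)}{D_k}}\leq3\cdot2^{-k}.$$

By (\ref{limit}) and (\ref{three}), $\E[fh]-\E[f_kh]\to0$. Since $f_k$ is a function of $\omega$, we have $\E[f_kh]=\E f_k\,\E h$. The case $h=1$ shows that $\E f_k\to\E f$, and (iv) follows.
\end{proof}

\begin{Cor}\label{sinai}
Let $G$ be non-amenable, and let $Z_1,Z_2,\dots$ be any actions of $G$. Then there is a free mixing action of infinite naive entropy which is disjoint from every $Z_n$. In particular, there is one which is disjoint from all Bernoulli shifts, and there are uncountably many which are pairwise disjoint.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{main} to the trivial action on $[0,1]$. For a.e.\ $\omega$ the measure $\nu_\omega$ is invariant and gives a free mixing action. By Lemma~\ref{identity}, for a.e.\ $\omega$ it is disjoint from every $Z_n$.

We recall Bowen's argument that (i) makes the naive entropy infinite. By non-amenability, for every $K$ there is a finite $E$ with $\#(FE)\geq K\#F$ for all finite $F$. Then
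$$H((\cq^E)^F)=H(\cq^{FE})\geq K(1-\vep)\,\#F\log2.$$

Every Bernoulli shift is a factor of the shift on $[0,1]^G$, so it is enough to take this as $Z_1$. The last assertion follows by recursion over the countable ordinals.
\end{proof}

Together with the amenable case \cite{DFR}, \cite{OW}, this gives the following.

\begin{Cor}
A countably infinite group is amenable if and only if each of its free ergodic actions of positive naive entropy has a non-trivial Bernoulli factor. \qed
\end{Cor}

\begin{Remark}
Seward's theorem \cite{Se} states that a free ergodic action of positive Rokhlin entropy has a non-trivial Bernoulli factor. Hence every non-amenable group has a free mixing action of infinite naive entropy all of whose free factors have zero Rokhlin entropy.
\end{Remark}

For the last application we use two facts from the Furstenberg--Zimmer theory (see \cite{Zi} and Chapters 9 and 10 of \cite{Gl}). Ergodic distal actions belong to ${\rm WM}^\perp$, and an ergodic distal action is not relatively weakly mixing over any proper factor.

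\begin{Cor}
Let $G$ be non-amenable. Then ${\rm WM}^\perp$ consists exactly of the ergodic distal actions if and only if the Bohr compactification of $G$ is finite.
\end{Cor}

\begin{proof}
If the Bohr compactification is infinite, then $G$ maps densely into an infinite compact metrizable group $\Omega$. The translation action on $\Omega$ is non-atomic and belongs to ${\rm WM}^\perp$. Let $X$ be its extension from Theorem~\ref{main}. By (i) and (iii), $X$ is a non-trivial relatively weakly mixing extension, so it is ergodic and not distal. By (iv) it belongs to ${\rm WM}^\perp$.

Suppose now that the Bohr compactification is finite, and let $N$ be the kernel of the map into it. Inducing representations from $N$ to $G$ shows that $N$ acts trivially in all its finite-dimensional unitary representations. So ergodic actions of $N$ are weakly mixing.

An ergodic $G$-action $X$ has finitely many $N$-ergodic components $X_1,\dots,X_r$, which $G$ permutes transitively. The resulting action of $G$ on $X_1\times\dots\times X_r$ is weakly mixing. Choosing one coordinate of a point of this product uniformly at random defines a joining with $X$. It is the product joining only if each $X_j$ is a single point. Hence every member of ${\rm WM}^\perp$ is finite, and so distal.
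\end{proof}

\end{document}
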